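\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Hamiltonian Stationary Discs, Complete Surfaces and Tori with Schoen--Wolfson Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\it We solve the Dirichlet problem of Gaia, Orriols and Rivi\`ere for Hamiltonian stationary discs in $\C^2$ for arbitrary singular points and arbitrary degrees $d_l$. The finite area solution is unique, and it exists on a space of boundary data of codimension exactly $\sum|d_l|$. We show that any finite family of Schoen--Wolfson cones, in any position, is the family of tangent cones of a complete surface without branch points. Finally we construct closed Hamiltonian stationary tori in $\C^2$ with Schoen--Wolfson singularities.}

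\noindent{\bf Math. Class. 53D12, 49Q05, 53C42, 35J25}

\section{Introduction}

This paper is concerned with Lagrangian surfaces in $\C^2$ which are \emph{Hamiltonian stationary} in the sense of Oh \cite{Oh}, that is, whose Lagrangian angle is harmonic. Schoen and Wolfson \cite{SW} found that such surfaces can have point singularities modelled on the cones
\begin{equation}\label{cone}
\Phi_{m,n}(re^{i\theta})=\frac{r^{\sqrt{mn}}}{\sqrt{m+n}}\begin{pmatrix}\sqrt n\,e^{im\theta}\\ i\sqrt m\,e^{-in\theta}\end{pmatrix},\qquad m,n\ge1 .
\end{equation}
For $m\ne n$ we say that $\Phi$ has a \emph{conical singularity of type $(m,n)$} at $p$ if, in a holomorphic coordinate centred at $p$,
\begin{equation}\label{asym}
\Phi=\Phi(p)+V\Phi_{m,n}+O(r^{\sqrt{mn}+\delta})\qquad\text{for some }V\in U(2),\ \delta>0.
\end{equation}
Its Maslov index is $m-n$. A \emph{conical end} of order $\sqrt{mn}$ is an end on which $\Phi=V\Phi_{m,n}+O(r^{\sqrt{mn}-\delta})$ as $r\to\infty$; here $m=n$ is allowed. All expansions of this kind are understood to hold also after one differentiation.

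Gaia, Orriols and Rivi\`ere \cite{GOR} asked whether the position of the singularities is subject to any constraint, and reduced the construction of examples to a linear problem. Given distinct points $p_1,\dots,p_N\in D^2$ and nonzero integers $d_l$, put
\begin{equation}\label{gdisc}
b=\prod_{l=1}^N\Big(\frac{z-p_l}{1-\ov p_lz}\Big)^{d_l},\qquad g=\frac b{|b|},\qquad G=\log|b| .
\end{equation}
Then $\dv(\ov g\nabla g)=0$ in $D^2$ and $\p_rg=0$ on $\p D^2$. If
\begin{equation}\label{Dir}
\dv(g\nabla u)=0\ \text{ in }\mathcal D'(D^2),\qquad u=\psi\ \text{ on }\p D^2,
\end{equation}
and $dv=g*du$, then $\Phi=(u,\ov v)$ is a weakly conformal Hamiltonian stationary map with Lagrangian angle $\ov g$ and area $\int|\nabla u|^2$.

The main theorem of \cite{GOR} assumes that $d_l=\pm1$ and that $G$ is \emph{admissible}: every component of $\{G\neq0\}$ is a disc containing exactly one $p_l$. It gives a unique solution in a class of bounded functions $u$, and shows that the area is finite on a space of data $\psi$ of codimension at most $N$. Admissibility is restrictive; it fails, for instance, whenever $N\ge2$ and all the $d_l$ have the same sign. Since then, Gaia \cite{Ga} has built branched discs with infinitely many singularities, which do not satisfy the boundary condition on $g$. Gaia, Li and Orriols \cite{GLO} have proved that the cones with $|m-n|=1$ minimize area among Lagrangian discs. Dimler and Gaia \cite{DG} have prescribed several conical singularities on special Lagrangians with boundary in higher dimension.

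Our main result removes both hypotheses of \cite{GOR} and gives the exact codimension. All dimensions are complex.

\begin{Th}\label{th1}
Let $p_1,\dots,p_N\in D^2$ be any distinct points, let $d_1,\dots,d_N$ be any nonzero integers, and set $\mathbf d=\sum_l|d_l|$.
\begin{enumerate}
\item[(i)] For every $\psi\in H^{1/2}(\p D^2,\C)$ the solutions $u\in\bigcap_{s<2}W^{1,s}(D^2)$ of \eqref{Dir} form a nonempty affine space of dimension $\mathbf d$. They are smooth away from the $p_l$ and satisfy $\nabla u\in L^{2,\infty}$.
\item[(ii)] At most one of them has finite area. The data for which one does form a closed subspace $X$ of codimension exactly $\mathbf d$. If $K$ is the space of solutions with $\psi=0$, then
\[
X=\Big\{\psi\ ;\ \int_{\p D^2}g\,\psi\,\p_rk\,d\theta=0\ \text{ for all }k\in K\Big\}.
\]
\item[(iii)] Let $m_l,n_l\ge1$ with $n_l-m_l=d_l$. The data $\psi\in X$ for which $\Phi-\Phi(p_l)=O(|z-p_l|^{\sqrt{m_ln_l}})$ for every $l$ form a closed subspace $X'$ of codimension exactly $\sum_l(m_l+n_l-2)$ in $H^{1/2}$. For $\psi$ in a dense $G_\delta$ subset of $X'$, the map $\Phi$ is an immersion of $D^2\setminus\{p_1,\dots,p_N\}$ and has a conical singularity of type $(m_l,n_l)$ at each $p_l$.
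\end{enumerate}
\end{Th}

\begin{Rm}
Statement (i) cannot be replaced by unique solvability among bounded functions. Without admissibility both existence and uniqueness can fail in that class, already for two points of degree one (Proposition~\ref{prop}).
\end{Rm}

The next theorem shows that there is no constraint on the singularities, either in the domain or in the target. With $\Sigma=S^2$ it provides the complete planes asked for in \cite[\S1.1]{GOR}.

\begin{Th}\label{th2}
Let $p_1,\dots,p_N,p_\infty$ ($N\ge1$) be distinct points of a closed Riemann surface $\Sigma$. For each $l$ choose $Q_l\in\C^2$, $V_l\in U(2)$ and positive integers $m_l\ne n_l$. There is a conformal Hamiltonian stationary Lagrangian map $\Phi:\Sigma\setminus\{p_\infty\}\to\C^2$ which is an immersion away from the $p_l$, satisfies \eqref{asym} at $p_l$ with the cone $Q_l+V_l\Phi_{m_l,n_l}$, and has a conical end at $p_\infty$. In particular $\Phi$ is proper and complete, with quadratic area growth.
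\end{Th}

The existence of \emph{closed} examples in $\C^2$ is also left open in \cite[\S1.1]{GOR}. The Hamiltonian stationary tori of \cite{CU,HR,An} have no conical points. The closed singular surfaces of \cite{SW,Wo} lie in compact K\"ahler surfaces and are obtained by minimizing in a homology class, which is not possible in $\C^2$.

\begin{Th}\label{th3}
There is a conformal Hamiltonian stationary Lagrangian map from a torus into $\C^2$ which is an immersion outside a nonempty finite set, and has a conical singularity of type $(1,2)$ or $(2,1)$ at each point of this set. If branch points are allowed, closed surfaces with conical singularities exist in every genus $\gamma\ge1$. They do not exist in genus $0$.
\end{Th}

The proof in \cite{GOR} minimizes a functional whose convexity comes from the optimal Wente inequality, and this is where admissibility enters. In general that functional is indefinite. We use instead a Fredholm operator, and prove its injectivity by an identity that involves both components of $\Phi$ and expresses the area as a boundary integral. The identity reflects the cancellation of the Jacobians of the two components, which is used for a different purpose in \cite{GLO}. The Fourier analysis at a singular point extends that of \cite{GOR} to all degrees. Theorem~\ref{th2} follows by a duality argument in the manner of the Lax--Malgrange proof of Runge's theorem \cite{Lax,Ma}. For Theorem~\ref{th3} we take a torus of the type described by H\'elein and Romon \cite{HR} having a branch point, and split the branch point into two cones. The splitting is controlled by the monotonicity formula of Schoen--Wolfson and Rivi\`ere \cite{SW,Ri}; we prove the version we need in the Appendix.

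\subsection{Open Problems}
\begin{itemize}
\item Theorem~\ref{th3} produces only the types $(1,2)$ and $(2,1)$. Does every type occur on a closed surface in $\C^2$? Can branch points be avoided in genus $\gamma\ge2$?
\item Are any of the surfaces of Theorems~\ref{th2} and~\ref{th3}, other than cones, Hamiltonian stable?
\item We work only in $\C^2$. What is the analogue of Theorem~\ref{th1} in a Calabi--Yau surface?
\end{itemize}

\section{Preliminaries}

\subsection{The Hamiltonian Stationary Equation}

By an \emph{$S^1$-harmonic map} on a Riemann surface we mean a map $g$ with the following two properties. Outside a discrete set of \emph{singular points} it is locally $e^{i\beta}$ with $\beta$ harmonic. Near a singular point it equals $(z/|z|)^de^{ih}$, where $d\ne0$ is the \emph{degree} and $h$ is harmonic across the point. Replacing $z$ by $ze^{f/d}$, with $f$ holomorphic and $\Im f=h$, gives an \emph{adapted coordinate} $re^{i\theta}$, in which $g=e^{id\theta}$. Note that $\p_r\beta$ is bounded near a singular point, and that $\int_{\p B}\p_\nu\beta=0$ for every disc $B$ with no singular point on its boundary. We put
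\[
Lu:=\ov g\,\dv(g\nabla u)=\Delta u+i\nabla\beta\cdot\nabla u .
\]
Products denoted by a dot are complex bilinear. Solutions of $Lu=0$ are real analytic away from the singular points. A solution has \emph{finite energy} if it is in $W^{1,2}_{loc}$ across these points; it then solves the equation across them, since points have zero capacity.

We call $\Phi=(u,\ov v)$ a \emph{$g$-map} if $dv=g*du$, that is, $\p_1v=-g\,\p_2u$ and $\p_2v=g\,\p_1u$. Then $\p_1\Phi$ and $\p_2\Phi$ are orthogonal for the Hermitian product, both have length $|\nabla u|$, and their determinant is $\ov g|\nabla u|^2$. So $\Phi$ is weakly conformal and Lagrangian with angle $\ov g$, and $L\Phi=0$. Conversely, every conformal Lagrangian immersion with angle $\ov g$ is a $g$-map. If $(u,\ov v)$ is a $g$-map then so is $(\ov v,-u)$. Hence $g$-maps form a left vector space over
\[
\HH=\Big\{\begin{pmatrix}a&b\\-\ov b&\ov a\end{pmatrix}\ ;\ a,b\in\C\Big\},
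\]
whose nonzero elements act simply transitively on $\C^2\setminus\{0\}$. A direct computation shows that $\Phi_{m,n}$ is a $g$-map for $g=e^{i(n-m)\theta}$.

\subsection{Behaviour at a singular point}

Let $p$ have degree $d$ and let $B=\{r<1\}$ in an adapted coordinate. Set
\[
\mu_j=\sqrt{\max\{j(j+d),0\}},\qquad J=\{j\in\Z\setminus\{0\}\ ;\ j(j+d)\le0\}.
\]
The set $J$ has $|d|$ elements, and $\mu_{-d-j}=\mu_j$.

\begin{Lm}\label{local}
Let $u=\sum_ju_j(r)e^{ij\theta}$ be a smooth solution of $Lu=0$ in $\ov B\setminus\{p\}$, and let $1\le s<2$.
\begin{enumerate}
\item[(a)] $u$ has finite energy if and only if $u_j'(1)=\mu_ju_j(1)$ for all $j$ and $u_j(1)=0$ for $j\in J$. In that case the associated $g$-map is
\begin{equation}\label{series}
\Phi=\Phi(p)+\sum_{m,n\ge1,\ n-m=d}U_m\Phi_{m,n},\qquad U_m\in\HH,
\end{equation}
and the first row of $U_m$ consists of fixed nonzero multiples of $u_m(1)$ and $u_{-n}(1)$.
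\item[(b)] $u$ is in $W^{1,s}(B)$ and $\dv(g\nabla u)=0$ in $\mathcal D'(B)$ if and only if $u_j'(1)=\mu_ju_j(1)$ for all $j\notin-d-J$. In that case $|\nabla u|\le C/r$.
\end{enumerate}
\end{Lm}

\begin{proof}
The equation reads $(r\p_r)^2u_j=j(j+d)u_j$. If $j(j+d)>0$, the solutions are $r^{\pm\mu_j}$ with $\mu_j\ge\sqrt2$, and $r^{-\mu_j}e^{ij\theta}\notin W^{1,1}$. These indices are the $j=m$ and $j=-n$ with $m,n\ge1$ and $n-m=d$. For the other indices the solutions are $1$ and $\log r$ when $j\in\{0,-d\}$, and $r^{\pm i\sqrt{|j(j+d)|}}$ otherwise. Among their combinations only the constants in the mode $j=0$ have finite energy. This gives (a); the series converge because $\mu_j=|j|+O(1)$.

All these remaining modes satisfy $|\nabla u|\le C/r$, except $e^{-id\theta}\log r$. For any combination of them, $\dv(g\nabla u)$ is $\delta_p$ times the flux $2\pi ru_{-d}'(r)$, which vanishes exactly when $e^{-id\theta}\log r$ is absent. Since $j\notin-d-J$ means that $j(j+d)>0$ or $j=-d$, this gives (b).
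\end{proof}

Let $\Phi$ be a nonconstant $g$-map of finite energy. By \eqref{series} it is $C^1$ and has a conical singularity at every singular point of $g$. At any other point the lowest order term of its Taylor series is harmonic, so \eqref{asym} holds with $m=n$. In both cases we call $\mu=\sqrt{mn}$ the \emph{order} of $\Phi$ at the point. The order is $1$ where $\nabla u\neq0$, an integer $\ge2$ at a branch point, and at least $\sqrt2$ at a singular point. The zeros of $d\Phi$ and the level sets of $\Phi$ are discrete.

\subsection{The Area Identity}

Let $\Phi$ be a $g$-map of finite energy on a simply connected domain and let $A\in\C^2$. The continuous form $\ov{(\Phi-A)}\cdot d\Phi$ is closed because $\Phi$ is Lagrangian. A \emph{potential} of $\Phi$ is a $C^1$ function $F$ with
\[
dF=\ov{(\Phi-A)}\cdot d\Phi,\qquad\Re F=\tfrac12|\Phi-A|^2
\]
for some $A$. Its imaginary part is the height of a Legendrian lift of $\Phi$. The potential is \emph{centred at $q$} if $F(q)=0$; this determines it.

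\begin{Lm}\label{area}
Away from the singular points,
\begin{equation}\label{LF}
LF=|\nabla\Phi|^2,\qquad|\nabla F|^2=|\nabla\Phi|^2\,\Re F .
\end{equation}
If $\Phi$ is smooth near the boundary of a compact subdomain $B$, then
\begin{equation}\label{areaid}
\int_B|\nabla\Phi|^2=\int_{\p B}\p_\nu\Re F-\Im F\,\p_\nu\beta .
\end{equation}
\end{Lm}

\begin{proof}
We have $LF=|\nabla\Phi|^2+\ov{(\Phi-A)}\cdot L\Phi=|\nabla\Phi|^2$. The second formula holds because $\p_1\Phi,\p_2\Phi$ is a multiple of a unitary basis. The real part of the first formula is $\dv(\nabla\Re F-\Im F\,\nabla\beta)=|\nabla\Phi|^2$. Integrate this over $B$ minus small discs around the singular points. Their boundaries contribute nothing in the limit, because $F$ is $C^1$ and $\p_r\beta$ is bounded.
\end{proof}

\subsection{A Fredholm Operator}

Let $M$ be a closed Riemann surface or $\ov{D^2}$. Around the singular points $p$ choose discs $B_p=\{r<1\}$ in adapted coordinates, with disjoint closures in the interior of $M$, and let $M_0=M\setminus\bigcup_pB_p$. Write $u_{p,j}$ for the Fourier coefficients of $u$ on $\p B_p$, and define
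\[
H=\{u\in W^{1,2}(M_0)\ ;\ u=0\text{ on }\p M\},\qquad H'=\{u\in H\ ;\ u_{p,j}=0\text{ for all }p\text{ and }j\in J_p\}.
\]
The codimension of $H'$ in $H$ is $\sum_p|d_p|$. On $W^{1,2}(M_0)$ consider the bounded symmetric bilinear form
\[
\cB(u,\varphi)=\int_{M_0}g\,\nabla u\cdot\nabla\varphi+2\pi\sum_p\sum_{j\in\Z}\mu_{p,j}\,u_{p,j}\,\varphi_{p,-d_p-j},
\]
and let $T:H\to H^*$ be given by $Tu=\cB(u,\cdot)$.

\begin{Lm}\label{fred}
The operator $T$ is Fredholm of index $0$. Moreover, for $u\in W^{1,2}(M_0)$:
\begin{enumerate}
\item[(a)] $u$ extends to a finite energy solution on $M$ if and only if $\cB(u,\cdot)=0$ on $H$ and $u_{p,j}=0$ for all $p$ and $j\in J_p$;
\item[(b)] $u$ extends to a distributional solution in $\bigcap_{s<2}W^{1,s}(M)$ if and only if $\cB(u,\cdot)=0$ on $H'$.
\end{enumerate}
The extensions are unique. The same holds for $Lu=f$, with $f$ smooth and supported in the interior of $M_0$, if the condition $\cB(u,\varphi)=0$ is replaced by $\cB(u,\varphi)=-\int gf\varphi$.
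\end{Lm}

\begin{proof}
The map $u\mapsto\ov{gu}$ is an antilinear automorphism of $H$, and
\begin{equation}\label{herm}
\cB(u,\ov{gu})=\int_{M_0}|\nabla u|^2-i\,\ov u\,\nabla\beta\cdot\nabla u+2\pi\sum_{p,j}\mu_{p,j}|u_{p,j}|^2 .
\end{equation}
The real part is at least $\frac12\|\nabla u\|_{L^2}^2-C\|u\|^2_{L^2}$. By the Lax--Milgram and Rellich theorems, $T$ is a compact perturbation of an isomorphism.

If $Lu=f$ in $M_0$ and $\varphi\in H$, integration by parts gives
\[
\cB(u,\varphi)=-\int gf\varphi+2\pi\sum_{p,j}\big(\mu_{p,j}u_{p,j}-(\p_ru)_{p,j}\big)\varphi_{p,-d_p-j}.
\]
So the conditions in (a) and (b) are the equation in $M_0$ together with the conditions of Lemma~\ref{local}(a) and (b). Under these conditions, continuing each Fourier mode into $B_p$ by its differential equation matches both $u$ and $\p_ru$ on $\p B_p$, and gives the extension.
\end{proof}

\section{The Dirichlet problem on the disc}

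\noindent{\bf Proof of Theorem~\ref{th1}(i) and (ii).}
Let $u$ be a finite energy solution with $u=0$ on $\p D^2$. It is smooth near $\p D^2$, where $\p_\nu v=-g\,\p_\tau u=0$ and $\p_\nu\beta=0$. By \eqref{areaid} with $A=0$,
\[
\int_{D^2}|\nabla\Phi|^2=\Re\int_{\p D^2}\ov u\,\p_\nu u+\ov v\,\p_\nu v=0 .
\]
Hence $u=0$. This proves uniqueness, and by Lemma~\ref{fred}(a) it shows that $T|_{H'}$ is injective.

The index of $T|_{H'}$ is $-\mathbf d$, so $T(H')$ is closed and has codimension exactly $\mathbf d$ in $H^*$. Since $\cB$ is symmetric, the transpose of $T|_{H'}$ is
\begin{equation}\label{transp}
H\to(H')^*,\qquad w\mapsto\cB(w,\cdot)|_{H'} .
\end{equation}
This map is therefore onto, and its kernel has dimension $\mathbf d$ and is the annihilator of $T(H')$.

By boundary regularity, a solution as in (i) is $W^{1,2}$ near $\p D^2$. So Lemma~\ref{fred}(b) identifies the kernel of \eqref{transp} with $K$. Extend $\psi$ to $\Psi\in W^{1,2}(M_0)$ vanishing near the discs $B_p$. The solutions in (i) are the $\Psi+w$ with $w\in H$ and $\cB(w,\cdot)=-\cB(\Psi,\cdot)$ on $H'$. Together with Lemma~\ref{local}(b), this proves (i).

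By Lemma~\ref{fred}(a), a finite energy solution exists if and only if $\cB(\Psi,\cdot)\in T(H')$. This means that
\[
0=\cB(\Psi,k)=\int_{\p D^2}g\,\psi\,\p_rk\,d\theta\qquad\text{for all }k\in K .
\]
If $k\in K$ and $\p_rk=0$ on $\p D^2$, then $k=0$ by Holmgren's theorem and analyticity. So these are $\mathbf d$ independent conditions, and (ii) is proved. Since $T|_{H'}$ is injective with closed range, $u\in W^{1,2}(D^2)$ depends continuously on $\psi\in X$.\hfill$\Box$

\begin{Rm}
The function $G$ belongs to $K$, and the corresponding condition is $\int_{\p D^2}\psi\,dg=0$. When $G$ is admissible, \cite{GOR} attaches to $\psi$ the $N$ coefficients of $\ov g$ in the bounded solution, and asks whether this map generically has rank $N-1$ on the hyperplane $\int\psi\,dg=0$. Its kernel is $X$, which has codimension $N$ and lies in that hyperplane. So the rank is always $N-1$.
\end{Rm}

\begin{Prop}\label{prop}
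Let $N=2$, $d_1=d_2=1$ and $p_1=-p_2=a$. There are arbitrarily small $a>0$ for which \eqref{Dir} has a nonzero bounded solution with $\psi=0$, and has no bounded solution for some smooth $\psi$.
\end{Prop}

\begin{proof}
Here a solution is bounded exactly when its zero modes contain no $\log r$, that is, when $\cB(u,\cdot)=0$ on all of $H$. If $0\ne k\in\ker T$, every bounded solution therefore satisfies $\int g\psi\,\p_rk=\cB(u,k)=0$. So it suffices to find $a$ with $\ker T\neq0$.

The form \eqref{herm} is Hermitian, because $\nabla\beta$ is divergence free and tangent to $\p M_0$, and it has finite Morse index. Choose the discs $B_p\subset\{|z|<2a\}$ smoothly in $a$. Identify the domains $M_0$ by diffeomorphisms respecting the adapted coordinates on $\p B_p$. The form then depends continuously on $a$. If $\ker T=0$ for all small $a$, its Morse index is constant for small $a$.

But $g\to e^{2i\theta}$ away from $0$ as $a\to0$. On $u=f(\log r)e^{-i\theta}$ with $f\in C_c^\infty(-\infty,0)$, the form tends to $2\pi\int|f'|^2-|f|^2$. This is negative definite on subspaces of arbitrarily large dimension, a contradiction.
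\end{proof}

\section{Prescribing the cones}

In this section $g$ is any $S^1$-harmonic map on a closed Riemann surface $\Sigma$ whose singular points are $p_1,\dots,p_N$ and possibly $p_\infty$. The degrees $d_l$ at the $p_l$ can be prescribed. Indeed, take a meromorphic form with simple poles and residues $d_l$ at $p_l$ and $-\sum d_l$ at $p_\infty$. Add a holomorphic form so that the imaginary part has zero periods along cycles forming a basis of $H_1(\Sigma)$, and let $d\beta$ be this imaginary part.

\begin{Lm}\label{interp}
Let $\kappa\in\mathbb N$, and let $q_1,\dots,q_\nu$ be finitely many further points of $\Sigma$. There are finite energy $g$-maps on $\Sigma\setminus\{p_\infty\}$, with a conical end of arbitrarily large order, for which the following take arbitrarily prescribed values: the points $\Phi(p_l)$, the coefficients $U_m$ with $m\le\kappa$ in \eqref{series} at each $p_l$, and the gradients $\nabla u(q_i)$.
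\end{Lm}

\begin{proof}
\emph{Step 1: solutions near $p_\infty$.} We choose a coordinate disc $O$ centred at $p_\infty$, and a space $\mathcal E$ of solutions on $O\setminus\{p_\infty\}$. If $p_\infty$ is singular, we use an adapted coordinate, take $O\supset\ov B_{p_\infty}$, and let $\mathcal E$ be spanned by all solutions $f(r)e^{ij\theta}$.

Otherwise, since $g$ is not constant, there is a coordinate $\zeta$ in which $\beta=\beta(p_\infty)+\Re\zeta^s$ with $s\ge1$. Then
\[
L(e^{-i\beta/2}w)=e^{-i\beta/2}\big(\Delta w+\tfrac14s^2r^{2s-2}w\big),
\]
and we let $\mathcal E$ be spanned by all solutions $e^{-i\beta/2}f(r)e^{ij\theta}$. By Frobenius' method, for $j\ne0$ the function $f$ is either bounded or of the form $cr^{-|j|}(1+O(r))$. For $j=0$ it is $O(|\log r|)$.

Let $\vartheta\in C_c^\infty(O)$ be radial and equal to $1$ near $p_\infty$, with $\nabla\vartheta$ supported in an annulus in the interior of $M_0$. If $k$ is a solution near this annulus and $E\in\mathcal E$, Green's formula gives
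\[
\int gL(\vartheta E)\,k=\pm\int_{\{r=r_0\}}g\,(k\,\p_rE-E\,\p_rk).
\]
Suppose that this vanishes for all $E$. Then each Fourier mode of $k$ (of $e^{i\beta/2}k$ in the second case) has zero Wronskian with every solution of its differential equation. Hence $k=0$ on the annulus.

\emph{Step 2: the functionals.} Take small discs $O_i$ around the $q_i$, so that the $O_i$, the $B_{p_l}$ and $O$ have disjoint closures. By the Cauchy--Kovalevskaya theorem we may assume that solutions defined near $\ov O_i$ realize every gradient at $q_i$.

Let $\gamma$ be the genus of $\Sigma$. Choose closed forms $\alpha_1,\dots,\alpha_{2\gamma}$ which represent a basis of $H^1(\Sigma)$ and vanish on all these discs. For $l\ge2$ choose a closed form $\alpha_l'$ on $\Sigma\setminus\{p_1,p_l\}$ which equals $d\theta/2\pi$ on $B_{p_l}$ and $-d\theta/2\pi$ on $B_{p_1}$, and vanishes on the other discs. Let $\ell:H\to\C^I$ collect the following finitely many bounded functionals:
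\begin{itemize}
\item the coefficients $w_{p,j}$ with $j\in J_p$ at every singular point, and at each $p_l$ also $w_{p_l,0}$ and the coefficients which determine the $U_m$ with $m\le\kappa$;
\item the integrals $\int_{M_0}g*dw\wedge\alpha$, for $\alpha$ among the $\alpha_i$ and $\alpha_l'$;
\item for each $i$, two bounded functionals on $L^2(O_i)$ which give $\nabla w(q_i)$ when $Lw=0$ in $O_i$. They exist by interior estimates and the Hahn--Banach theorem.
\end{itemize}

\emph{Step 3: duality.} We claim that the map
\begin{equation}\label{onto}
H\times\mathcal E\to H^*\times\C^I,\qquad(w,E)\mapsto\Big(Tw-\int gL(\vartheta E)\,(\cdot)\,,\ \ell(w)\Big)
\end{equation}
is onto. By Lemma~\ref{fred}, the image of $H\times\{0\}$ is closed and of finite codimension. So it suffices to show that any $(k,c)\in H\times\C^I$ annihilating the image is zero. Such a pair satisfies
\begin{equation}\label{annih}
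\cB(w,k)+c\cdot\ell(w)=0\quad\text{for all }w\in H,\qquad\int gL(\vartheta E)\,k=0\quad\text{for all }E\in\mathcal E .
\end{equation}
Let $\Omega$ be the interior of $M_0$ with the $\ov O_i$ removed; it is connected. Let $\alpha$ be the combination of the forms $\alpha_i,\alpha_l'$ given by $c$. Taking $w\in C_c^\infty(\Omega)$ shows that the local primitives of the closed form $dk-\alpha$ are solutions in $\Omega$. Thus $dk-\alpha$ is real analytic there. On $O$ we have $\alpha=0$, so $k$ vanishes on an annulus by Step~1. Hence $dk=\alpha$ on $\Omega$. The forms $\alpha_i,\alpha_l'$ are independent in $H^1(\Omega)$, so their coefficients vanish, and $k=0$ on $\Omega$.

Next let $w$ be a solution near $\ov O_i$, cut off slightly further out. Then $\cB(w,k)=0$, because $k|_{O_i}\in W^{1,2}_0(O_i)$. As $\nabla w(q_i)$ is arbitrary, the coefficients of the third group of functionals vanish. Now \eqref{annih} says that $Lk=0$ throughout the interior of $M_0$, so $k=0$. Distinct Fourier coefficients are independent functionals on $H$, so $c=0$. This proves the claim.

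\emph{Step 4: conclusion.} The map \eqref{onto} remains onto when $\mathcal E$ is replaced by a suitable finite dimensional subspace $\mathcal E_0$. Let $E_0\in\mathcal E$ be a single mode growing like $r^{-\mu}$, with $\mu$ as large as we please and larger than all growth rates in $\mathcal E_0$. By Lemma~\ref{fred}(a) we find $E\in\mathcal E_0$ and a finite energy function $w$ on $\Sigma$ such that
\[
u=w+\vartheta(E_0+E)
\]
solves $Lu=0$ on $\Sigma\setminus\{p_\infty\}$. We impose $w_{p,j}=0$ for $j\in J_p$; the other components of $\ell(w)$ are at our disposal.

Make the integrals against the $\alpha_i$ zero. By Poincar\'e duality on $\Sigma\setminus\{p_\infty\}$, we get $g*du=dv$ with $v$ single valued. By \eqref{series}, the mean of $\Phi$ on $\p B_{p_l}$ is $\Phi(p_l)$. So $w_{p_l,0}=u(p_l)$, and by Stokes' theorem the integral against $\alpha_l'$ is $v(p_1)-v(p_l)$. Since a constant can be added to $v$, all the required values can be prescribed. Finally, $E_0$ dominates near $p_\infty$, and integrating $dv=g*du$ shows that $\Phi$ has a conical end of order $\mu$.
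\end{proof}

\noindent{\bf Proof of Theorem~\ref{th2}.}
Take any $g$ as above with $d_l=n_l-m_l$. Rotating the variable by an angle $\tau$ multiplies $\Phi_{m,n}$ by a unitary matrix of determinant $e^{i(m-n)\tau}$. So we may assume $V_l\in SU(2)\subset\HH$.

Lemma~\ref{interp} gives a $g$-map $\Phi_1$ with a conical end and the required expansions at the $p_l$. Its branch points are isolated and stay away from the $p_l$ and $p_\infty$, so they form a finite set $\{q_i\}$. The lemma then gives a $g$-map $\Phi_2$ with $d\Phi_2(q_i)\ne0$, which vanishes at each $p_l$ to order greater than $\sqrt{m_ln_l}$, and whose end has larger order than that of $\Phi_1$.

For $0\neq U\in\HH$, the map $\Phi_1+U\Phi_2$ has the required expansions and a conical end. If it is branched at $x$, then
\[
\p_1\Phi_1(x)+U\p_1\Phi_2(x)=0 .
\]
This forces $d\Phi_2(x)\ne0$, and so determines $U$ as a smooth function of $x$. The image of a surface under a smooth map has measure zero in $\HH\simeq\R^4$. Hence almost every $U$ gives an immersion away from the $p_l$.\hfill$\Box$

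\medskip
\noindent{\bf Proof of Theorem~\ref{th1}(iii).}
Formula \eqref{gdisc} defines $g$ on the whole sphere. We apply the results above with $p_\infty=\infty$, adding the finite points $1/\ov p_l$ to the list of singular points, and we restrict the resulting maps to $\ov{D^2}$.

Inside $X$, the space $X'$ is defined by $U_m=0$ for $m<m_l$ at each $p_l$. At $p_l$ these are $2(\min\{m_l,n_l\}-1)$ continuous linear conditions, and all of them together are independent by Lemma~\ref{interp}. Since $|d_l|+2(\min\{m_l,n_l\}-1)=m_l+n_l-2$, the codimension is as stated.

The conditions $U_{m_l}\ne0$ are open in $X'$. So is the condition that $\nabla u\ne0$ on a given compact subset of $D^2\setminus\{p_l\}$. The set of data in (iii) is therefore a $G_\delta$. Let $\Phi$ correspond to any $\psi\in X'$, and let $\Phi_2$ be the map of Theorem~\ref{th2} for this $g$ and these types. The last argument of the previous proof shows that $\Phi+U\Phi_2$ is an immersion with the right types for almost every $U\in\HH$. Letting $U\to0$ gives density.\hfill$\Box$

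\section{Closed surfaces}

On a sphere, \eqref{areaid} applies with empty boundary and shows that every finite energy $g$-map is constant. Once a torus is constructed, its covers branched over regular points give all higher genera. So it remains to construct the torus of Theorem~\ref{th3}. We identify $\R^2$ with $\C$.

\subsection{A torus with a branch point}

For $g=e^{ix_1}$ we have $Le^{i\xi\cdot x}=-P(\xi)e^{i\xi\cdot x}$, where $P(\xi)=|\xi|^2+\xi_1$. The rational points
\[
\eta_1^0=\big(-\tfrac12,\tfrac12\big),\qquad\eta_2^0=\big(-\tfrac1{10},-\tfrac3{10}\big),\qquad\eta_3^0=\big(-\tfrac9{10},-\tfrac3{10}\big)
\]
lie on the circle $P=0$. For $t=(t_1,t_2,t_3)$ near $t^0=(1,0,1)$, set
\[
\eta_j=\begin{pmatrix}t_1&t_2\\0&t_3\end{pmatrix}\eta_j^0,\qquad\Lambda=\{\lambda\in\R^2\ ;\ (\eta_i-\eta_j)\cdot\lambda\in2\pi\Z\text{ for all }i,j\}.
\]
Define two characters of $\Lambda$ by $\chi(\lambda)=e^{i\eta_1\cdot\lambda}$ and $\chi'(\lambda)=e^{i\lambda_1}\chi(\lambda)$. A function has \emph{multiplier $\chi$} if $u(x+\lambda)=\chi(\lambda)u(x)$ for all $\lambda\in\Lambda$. It then has a Fourier series $\sum\hat u(\xi)e^{i\xi\cdot x}$ over the frequencies $\xi=\sum n_j\eta_j$ with $n_j\in\Z$ and $\sum n_j=1$. We record four facts.

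\begin{enumerate}
\item[(F1)] When $\sum n_j=1$,
\[
25\,P\Big(\sum n_j\eta_j^0\Big)=12n_1(n_1-1)+8n_2(n_2-1)+8n_3(n_3-1).
\]
So at $t^0$ the only frequencies with $P=0$ are the $\eta_j^0$. In particular $(-1,0)$ is not a frequency, which means that $\chi'\ne1$. This persists for $t$ near $t^0$.

\item[(F2)] Up to a factor, the only linear relation among the $\eta_j^0$ is $6\eta_1^0+15\eta_2^0-5\eta_3^0=0$. Hence, at $t^0$, the solutions with multiplier $\chi$ and $\nabla u(0)=0$ are the multiples of
\[
u_0=6e^{i\eta_1^0\cdot x}+15e^{i\eta_2^0\cdot x}-5e^{i\eta_3^0\cdot x}.
\]
Moreover $\nabla u_0(x)=0$ exactly when the three exponentials are equal, that is, when $x\in\Lambda$. The order at these points is $2$, because the matrices $\eta^0_j\otimes\eta_j^0$ are linearly independent.

\item[(F3)] The Jacobian determinant of $t\mapsto(P(\eta_j))_{j=1,2,3}$ at $t^0$ is
\[
\det\begin{pmatrix}0&0&1/2\\-2/25&-6/25&9/50\\18/25&6/25&9/50\end{pmatrix}=\frac{48}{625}\ne0 .
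\]

\item[(F4)] If $t_1\in\Q$, then $\eta_1$ and $(1,0)$ are rational combinations of $\eta_2-\eta_1$ and $\eta_3-\eta_1$. So $\chi$ and $\chi'$ have finite order.
\end{enumerate}

\subsection{Splitting the branch point}

Let $\sigma$ be the Weierstrass sigma function of $\Lambda$. For small $\eps\ge0$ put $f(x)=\sigma(x-\eps)/\sigma(x+\eps)$. Then $f(-x)=1/f(x)$, and $f(x+\lambda)=e^{-2\eps\varpi(\lambda)}f(x)$, where the quasi-period $\varpi$ is additive in $\lambda$. Extend $\Im\varpi$ to a real linear function on $\R^2$ and define
\[
g=g_{\eps,t}=\frac f{|f|}\,e^{i(x_1+2\eps\Im\varpi(x))}.
\]
This map is $S^1$-harmonic and satisfies $g(x+\lambda)=e^{i\lambda_1}g(x)$ and $g(-x)=\ov{g(x)}$. For $\eps>0$ it has degree $\pm1$ at the points $\pm\eps+\Lambda$, and for $\eps=0$ it is $e^{ix_1}$. Away from these points it depends smoothly on $(\eps,t)$.

Fix a smooth, even, $\Lambda$-periodic function $\rho\ge0$, not identically zero, which vanishes near $\Lambda$ and is independent of $t$ in lattice coordinates. For $\eps>0$ let $W(\eps,t)$ be the space of pairs $(u,a)$, where $a\in\C^3$ and $u\in W^{1,2}_{loc}(\C)$ has multiplier $\chi$, such that
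\begin{equation}\label{aug}
Lu=\rho\sum_{j=1}^3a_je^{i\eta_j\cdot x}.
\end{equation}
For $\eps=0$ we require in addition that $\nabla u(0)=0$.

\begin{Lm}\label{family}
For $(\eps,t)$ near $(0,t^0)$ with $\eps\ge0$, the space $W(\eps,t)$ contains exactly one element with $\hat u(\eta_1)=6$. This element depends continuously on $(\eps,t)$, with $u$ in $W^{1,2}_{loc}$, and it equals $(u_0,0)$ at $(0,t^0)$. The numbers $a_j$ and $\hat u(\xi)$ are real.
\end{Lm}

\begin{proof}
Lemma~\ref{fred} and its proof hold unchanged on $\C/\Lambda$ for functions with multiplier $\chi$, tested against functions with multiplier $\ov{\chi'}$. For $\eps>0$ the space $H'$ has codimension $2$. For $\eps=0$ we impose two conditions on the gradient. In both cases the three unknowns $a_j$ give $\dim W(\eps,t)\ge3-2=1$.

For $\eps=0$, taking the Fourier coefficient of \eqref{aug} at $\eta_i$ gives
\begin{equation}\label{gram}
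-P(\eta_i)\,\hat u(\eta_i)=(\Gamma a)_i,\qquad\Gamma_{ij}=\frac1{|\C/\Lambda|}\int_{\C/\Lambda}\rho\,e^{i(\eta_j-\eta_i)\cdot x}.
\end{equation}
The Gram matrix $\Gamma$ is real and positive definite. At $t^0$ this forces $a=0$, so $W(0,t^0)$ is spanned by $(u_0,0)$, by (F2).

Now let $(\eps_k,t^k)\to(\eps,t)$, and let $(u_k,a^k)\in W(\eps_k,t^k)$ with $\|u_k\|_{L^2(\C/\Lambda)}+|a^k|=1$. We use Lemma~\ref{compact} near the lattice points and elliptic estimates elsewhere. A subsequence converges in $W^{1,2}_{loc}$ to a solution $(u,a)$ of \eqref{aug} of norm one. Suppose that $\eps=0$. If $u$ is not constant near $0$, then for large $k$ the order of $u_k$ at $\eps_k$ is at least $\sqrt2$. By Lemma~\ref{compact}, so is the order of $u$ at $0$. Thus $\nabla u(0)=0$, and in all cases $(u,a)\in W(\eps,t)$.

Since $\hat u_0(\eta_1^0)\ne0$, this compactness shows that $(u,a)\mapsto\hat u(\eta_1)$ is injective on $W(\eps,t)$ for $(\eps,t)$ near $(0,t^0)$. Existence and uniqueness follow, and the same compactness gives continuity.

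Finally, $\nabla\beta$ and $\rho$ are even. So $(u,a)\mapsto(\ov{u(-\,\cdot)},\ov a)$ preserves $W(\eps,t)$, and it conjugates the Fourier coefficients. By uniqueness it fixes the normalized element.
\end{proof}

\begin{Lm}\label{zeros}
There is a sequence $(\eps_k,t^k)\to(0,t^0)$ with $\eps_k>0$ and $t_1^k\in\Q$ along which $a=0$.
\end{Lm}

\begin{proof}
Near $(0,t^0)$ the numbers $\hat u(\eta_i)$ are close to $6,15,-5$. Hence
\[
\mathcal F_i(\eps,t)=-(\Gamma a)_i/\hat u(\eta_i),\qquad i=1,2,3,
\]
defines a continuous map into $\R^3$, which vanishes exactly when $a=0$. By \eqref{gram}, $\mathcal F(0,t)=(P(\eta_i))_i$. By (F3), on any small closed ball $\mathcal O$ centred at $t^0$, this map has $t^0$ as its only zero and has nonzero degree. For small $\eps_0$, the map $\mathcal F$ has no zero on $[0,\eps_0]\times\p\mathcal O$.

By the Leray--Schauder continuation theorem \cite{LS}, these properties imply that $\mathcal F^{-1}(0)\cap([0,\eps_0]\times\mathcal O)$ contains a connected set $\mathcal C$ which meets both $\{\eps=0\}$ and $\{\eps=\eps_0\}$. Its only point with $\eps=0$ is $(0,t^0)$. If $t_1\equiv1$ on $\mathcal C$, choose a point with $\eps=\eps_0$. Otherwise $t_1(\mathcal C)$ is a nondegenerate interval, and we choose a point where $t_1$ is rational and different from $1$; there $\eps>0$. Now let $\mathcal O$ and $\eps_0$ shrink.
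\end{proof}

\noindent{\bf Proof of Theorem~\ref{th3}.}
Let $u_k$ be the solutions given by Lemma~\ref{zeros}, and $\Phi_k=(u_k,\ov v_k)$ the corresponding $g$-maps on $\C$.

\emph{Step 1: $\Phi_k$ closes up.} The form $dv_k$ has multiplier $\chi'$, so $v_k(x+\lambda)=\chi'(\lambda)v_k(x)+c(\lambda)$. By (F1) there is $\lambda_0$ with $\chi'(\lambda_0)\ne1$. Adding a constant to $v_k$, we arrange that $c(\lambda_0)=0$. Since translations commute, $(\chi'(\lambda_0)-1)c(\lambda)=0$, and so $c\equiv0$. By (F4), $\Phi_k$ and $g$ are periodic for the finite index sublattice $\ker\chi\cap\ker\chi'$. They therefore descend to a torus.

\emph{Step 2: the types.} The map $\Phi_k$ is not constant, so it has conical singularities at $\pm\eps_k+\Lambda$. By Lemma~\ref{compact} and (F2), their orders are at most $2+o(1)$, which is less than $\sqrt6$ for large $k$. So the types are $(1,2)$ and $(2,1)$.

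\emph{Step 3: there are no branch points for large $k$.} Suppose that, along a subsequence, $\Phi_k$ has a branch point $b_k$. Since $u_k\to u_0$ smoothly away from the lattice, (F2) allows us to assume that $b_k\to0$. Let $F_k$ be the potential of $\Phi_k$ centred at $b_k$. The order at $b_k$ is at least $2$, and the order of $u_0$ at $0$ equals $2$. So Lemmas~\ref{mono} and~\ref{compact} give
\begin{equation}\label{phase}
\lim_{r\to0}\,\limsup_{k\to\infty}\int_{B_r(0)}|\nabla\arg F_k|^2=0 .
\end{equation}

Put $A_k(r)=\int_{B_r(0)}|\nabla u_k|^2$, and let $r_k$ maximize $r^{-5}A_k(r)$ over $\max\{|b_k|,\eps_k\}\le r\le1$. The energy of $u_0$ on $B_r(0)$ is comparable to $r^4$. So the maximum tends to infinity, and $r_k\to0$. Along a subsequence, $b_k/r_k\to b$ and $\eps_k/r_k\to e\ge0$. The rescaled maps $g(r_kx)$ converge to
\[
\ti g=\frac{x-e}{|x-e|}\,\frac{|x+e|}{x+e}.
\]
Apply Lemma~\ref{compact} to $A_k(r_k)^{-1/2}u_k(r_kx)$, minus its mean on $B_1(0)$. We obtain a finite energy $\ti g$-map $\ti\Phi=(\ti u,\ov{\ti v})$ on $\C$ such that
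\begin{equation}\label{growth}
\int_{B_1(0)}|\nabla\ti u|^2=1,\qquad\int_{B_R(0)}|\nabla\ti u|^2\le R^5\quad\text{for all }R>\max\{|b|,e\}.
\end{equation}
Its order $\ti\mu$ satisfies $\ti\mu(b)\ge2$ and $\ti\mu(\pm e)\ge\sqrt2$.

Let $\ti F$ be the potential of $\ti\Phi$ centred at $b$. By Lemma~\ref{compact} and \eqref{phase}, $\arg\ti F$ is constant outside the discrete set of zeros of $\ti F$. It tends to $0$ at $b$, so $\ti F=\frac12|\ti\Phi-\ti\Phi(b)|^2$. By the case of equality in \eqref{logF}, $\log\ti F$ is harmonic away from the zeros of $\ti F$; its singularities at $\pm e$ are removable if these are not zeros. At each zero $\Delta\log\ti F$ has mass $4\pi\ti\mu\ge4\pi$, and at $b$ the mass is at least $8\pi$.

On the other hand, \eqref{growth} and interior estimates give $\ti F\le C|x|^5$ for large $|x|$. So the total mass is at most $10\pi$. Hence $b$ is the only zero, $\ti\mu(b)\le5/2$, and Liouville's theorem gives
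\[
\ti F=c\,|x-b|^{2\ti\mu(b)}.
\]
In particular $d\ti\Phi\ne0$ away from $b$. Since $\ti\mu(\pm e)>1$, this forces $b=e=-e$, that is, $b=e=0$. Then $\ti g=1$, so $\ti\mu(0)$ is an integer and equals $2$. By \eqref{LF}, $|\nabla\ti\Phi|^2$ is a multiple of $|x|^2$, so $\int_{B_R(0)}|\nabla\ti u|^2=R^4$. For $R<1$ this contradicts \eqref{growth}.\hfill$\Box$

\appendix
\section*{Appendix}

\section{A Monotonicity Formula}

The following is a form of the monotonicity formula of \cite{SW,Ri}. Up to normalization, $|F|^{1/2}$ is the Folland--Kor\'anyi gauge used in \cite{Ri}.

Let $F$ be a potential of a nonconstant finite energy $g$-map on a planar domain. Its zeros are isolated, and we take $\arg F\in[-\frac\pi2,\frac\pi2]$. For a disc $B$ whose boundary contains no singular point and no zero of $F$, put
\[
\Theta(F,B)=\frac1{4\pi}\int_{\p B}\p_\nu\log|F|-\arg F\ \p_\nu\beta .
\]

\begin{Lm}\label{mono}
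As $r\to0$, $\Theta(F,B_r(q))$ tends to the order $\mu(q)$ if $F(q)=0$, and to $0$ otherwise. If $q\in B$ and $F(q)=0$, then
\[
\mu(q)+\frac1{2\pi}\int_B|\nabla\arg F|^2\le\Theta(F,B).
\]
\end{Lm}

\begin{proof}
If $F(q)\ne0$, the integrand is bounded near $q$. Suppose that $F(q)=0$. Since $\ov\Phi_{m,n}\cdot d\Phi_{m,n}$ is real, \eqref{asym} gives $F=c\,r^{2\mu}(1+O(r^\delta))$ with $c>0$, together with the differentiated expansion. The first claim follows.

For $\delta\ge0$ write $\log(F+\delta)=\varrho+i\phi$ wherever $F+\delta\ne0$. By \eqref{LF},
\begin{equation}\label{logF}
\begin{aligned}
\dv(\nabla\varrho-\phi\nabla\beta)&=\Re L\log(F+\delta)=\frac{|\nabla\Phi|^2(\Re F+\delta)}{|F+\delta|^2}-|\nabla\varrho|^2+|\nabla\phi|^2\\
&\ge\frac{|\nabla F|^2}{|F+\delta|^2}-|\nabla\varrho|^2+|\nabla\phi|^2=2|\nabla\phi|^2,
\end{aligned}
\end{equation}
with equality when $\delta=0$. For $\delta>0$ the functions $\varrho$ and $\phi$ are $C^1$. So we can integrate over $B\setminus B_r(q)$, and the singular points contribute nothing, as in Lemma~\ref{area}. Let $\delta\to0$, using Fatou's lemma, and then let $r\to0$.
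\end{proof}

\section{Compactness when Singular Points Collide}

\begin{Lm}\label{compact}
Let $\Omega$ be a disc or the plane, and $Z\subset\Omega$ a finite set. Let $g_k$ and $g$ be $S^1$-harmonic maps on $\Omega$, with $g$ smooth outside $Z$. Assume that on each compact subset of $\Omega\setminus Z$ the maps $g_k$ are eventually nonsingular and converge smoothly to $g$. Let $u_k$ be finite energy solutions for $g_k$ which are bounded in $L^2_{loc}(\Omega\setminus Z)$.

Then a subsequence converges in $C^\infty_{loc}(\Omega\setminus Z)$ and in $W^{1,2}_{loc}(\Omega)$ to a finite energy solution $u$ for $g$. If $u$ is not constant and $q_k\to q\in\Omega$, then the potentials centred at $q_k$ converge in $C^\infty_{loc}(\Omega\setminus Z)$ to the potential centred at $q$, and the orders satisfy
\[
\limsup_{k\to\infty}\mu_k(q_k)\le\mu(q).
\]
\end{Lm}

\begin{proof}
Elliptic estimates give smooth convergence of a subsequence on $\Omega\setminus Z$. After normalizing constants at one point, the $g_k$-maps $\Phi_k$ and their potentials $F_k^0$ with $A=0$ also converge there. On a small disc around a point of $Z$, the right hand side of \eqref{areaid} converges, so the energies are bounded. Hence $u$ is a finite energy solution. Applying \eqref{areaid} to $u$ shows that the energies converge, so the convergence is strong in $W^{1,2}$.

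The potential centred at $q_k$ has the form
\[
F_k=F_k^0-\ov A_k\cdot\Phi_k+c_k,\qquad\Re c_k=\tfrac12|A_k|^2 .
\]
Let $B=B_r(q)$ with $r$ small. Suppose that $|c_k|\to\infty$ along a subsequence. Then $F_k/c_k\to1$ smoothly near $\p B$. Since $\int_{\p B}\p_\nu\beta_k=0$, we get $\Theta(F_k,B)\to0$. This contradicts Lemma~\ref{mono}, which gives $\Theta(F_k,B)\ge\mu_k(q_k)\ge1$.

So $c_k$ and $A_k$ are bounded, and every subsequence of $F_k$ has a further subsequence converging to some potential $F$ of $\Phi$. For all small $r$ we have $F\neq0$ on $\p B_r(q)$, and along that subsequence
\[
1\le\limsup\mu_k(q_k)\le\Theta(F,B_r(q)).
\]
Letting $r\to0$ and using Lemma~\ref{mono}, we obtain $F(q)=0$ and $\limsup\mu_k(q_k)\le\mu(q)$. In particular the limit $F$ is unique, and both conclusions hold for the whole sequence.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} H.~Anciaux, Construction of many Hamiltonian stationary Lagrangian surfaces in Euclidean four-space, Calc. Var. PDE 17 (2003), 105--120.
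\bibitem{CU} I.~Castro and F.~Urbano, Examples of unstable Hamiltonian-minimal Lagrangian tori in $\C^2$, Compositio Math. 111 (1998), 1--14.
\bibitem{DG} B.~Dimler and F.~Gaia, Special Lagrangians with multiple isolated singularities, arXiv:2607.26302.
\bibitem{Ga} F.~Gaia, Hamiltonian stationary maps with infinitely many singularities, arXiv:2406.09344.
\bibitem{GLO} F.~Gaia, X.~Li and G.~Orriols, All stable Schoen--Wolfson cones are minimizing, arXiv:2611.27966.
\bibitem{GOR} F.~Gaia, G.~Orriols and T.~Rivi\`ere, A variational construction of Hamiltonian stationary surfaces with isolated Schoen--Wolfson conical singularities, arXiv:2311.15734.
\bibitem{HR} F.~H\'elein and P.~Romon, Hamiltonian stationary Lagrangian surfaces in $\C^2$, Comm. Anal. Geom. 10 (2002), 79--126.
\bibitem{Lax} P.~D.~Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956), 747--766.
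\bibitem{LS} J.~Leray and J.~Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.
\bibitem{Ma} B.~Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, Ann. Inst. Fourier 6 (1956), 271--355.
\bibitem{Oh} Y.-G.~Oh, Volume minimization of Lagrangian submanifolds under Hamiltonian deformations, Math. Z. 212 (1993), 175--192.
\bibitem{Ri} T.~Rivi\`ere, Almost monotonicity formula for H-minimal Legendrian surfaces in the Heisenberg group, arXiv:2108.09685.
\bibitem{SW} R.~Schoen and J.~Wolfson, Minimizing area among Lagrangian surfaces: the mapping problem, J. Differential Geom. 58 (2001), 1--86.
\bibitem{Wo} J.~Wolfson, Lagrangian homology classes without regular minimizers, J. Differential Geom. 71 (2005), 307--313.
\end{thebibliography}

\end{document}
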